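# Secret Key Rates Under General No-Signalling Attacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study key distribution with isolated, untrusted devices when the eavesdropper is limited only by the no-signalling principle. For every finite Bell scenario, we show that the key capacity against general attacks equals the capacity against attacks with independent and identically distributed (i.i.d.) devices. It follows that the CHSH protocol, with blockwise hashing, is composably secure against general attacks, which answers a question of Masanes, Renner, Christandl, Winter and Barrett. For noiseless singlets, their rate of $0.004$ bits per pair rises to any rate below one. We also give an attack showing that a single random linear hash of the whole raw key does not achieve these rates.

## I. Introduction

Alice and Bob hold $n$ pairs of devices supplied by an eavesdropper, Eve. Quantum theory is not assumed. The only assumption is that none of the $2n$ devices, nor Eve's system, can signal to the others. We ask for the largest rate at which Alice and Bob can certify a secret key when honest pairs would follow a given distribution $P$. Security is composable, so Eve may delay her measurement until the key has been used.

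Barrett, Hardy and Kent [1] obtained one secret bit in this setting from noiseless devices. Acín, Gisin and Masanes [2] introduced the CHSH protocol, and Acín, Massar and Pironio [3] introduced protocols based on chained Bell inequalities. Both tolerate noise, but were analysed only for individual attacks. Masanes [4] and Hänggi, Renner and Wolf [5] then proved composable bounds for privacy amplification. For independent pairs that fail the CHSH condition with probability $\epsilon$, the bound in [5] extracts $1-\log(1+4\epsilon)$ bits per pair.

The papers [4], [5] also state their rates for untrusted sources, by means of a statistical test. This step is delicate. The bounds are exponential moments, and can be dominated by runs that are too rare for a test to notice. Masanes, Renner, Christandl, Winter and Barrett [6] gave an analysis that accounts for such runs. Their rate is $0.004$ for noiseless singlets, and they tolerate $2.7\%$ noise. With two or three measurement settings their rate is zero, and they leave the security of the CHSH protocol against general attacks as an open question [6, Sec. III]. Better rates are known if Eve has no long-term nonclassical memory [7].

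In quantum cryptography, the postselection technique reduces general attacks to i.i.d. ones [8]. Its analogue for correlations [9] does not do so here, because it gives no control over Eve's extension of the de Finetti box.

*Contributions:* We prove that general attacks and i.i.d. attacks give the same key capacity, for every $P$ and with arbitrary interactive protocols (Theorem 3). The proof converts any protocol that is secure for i.i.d. devices into one that is secure for all devices. The conversion hashes randomly chosen groups of pairs separately, and keeps each group small compared with the test sample.

We then prove a smoothed hashing lemma, which improves the i.i.d. rate of [5]. Together, these results give positive rates against general attacks for the CHSH protocol and its chained variants (Theorem 5). Finally, we show that the usual one-step hashing can fail on a source that is exponentially close to the honest one (Theorem 6).

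*Notation:* Logarithms are to base $2$. We write $h(\cdot)$ for the binary entropy and $D(\cdot\|\cdot)$ for the binary relative entropy. Inequalities between functions are pointwise.

## II. Device Model and Key Distribution Protocols

A pair of devices has inputs $(u,v)\in\mathcal U\times\mathcal V$ and outputs $(x,y)\in\mathcal X\times\mathcal Y$. All alphabets are finite, and $\Omega=\mathcal U\times\mathcal V\times\mathcal X\times\mathcal Y$.

**Definition 1.** Let $\mathcal L_n$ be the space of real functions $Q(x^n,y^n|u^n,v^n)$ on $\Omega^n$ such that, for every $i$,

- the sum of $Q$ over $x_i$ does not depend on $u_i$, and
- the sum of $Q$ over $y_i$ does not depend on $v_i$.

A *box* is a nonnegative, normalized element of $\mathcal L_n$. A *sub-box* of $Q$ is an element $Q'\in\mathcal L_n$ with $0\le Q'\le Q$.

A measurement by Eve decomposes the box of Alice and Bob into a sum of sub-boxes. Conversely, all such decompositions are simultaneously available in some no-signalling extension [5, Sec. 2]. The box is fixed before the protocol starts.

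For $g:\Omega^n\to\mathbb R$, put
$$\langle g,Q\rangle=(|\mathcal U||\mathcal V|)^{-n}\sum_{\omega\in\Omega^n}g(\omega)Q(\omega).$$
If $Q$ is a box, this is the expectation of $g$ under uniform inputs. We say that $g$ *represents* a linear functional $F$ if $F(Q)=\langle g,Q\rangle$ on $\mathcal L_n$.

Representations are not unique. Pairing some coordinates of $Q$ with any function leaves a no-signalling function of the remaining coordinates. Hence, in $\langle g_1\otimes\dots\otimes g_m,Q\rangle$, each factor may be replaced by any other representation of the same functional. We use this fact throughout.

In a *protocol*, Alice and Bob use each device at most once, possibly adaptively. They have private randomness and an authenticated public channel, with transcript $T$. They either abort publicly or output keys $K_A,K_B\in\{0,1\}^\ell$. We write $Q[\,\cdot\,]$ for the probability of an event. This is a linear functional of $Q$ with a nonnegative representation, and the functionals of all outcomes add up to $\langle1,Q\rangle$.

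**Definition 2.** For nonnegative $Q\in\mathcal L_n$, the secrecy error of a protocol is
$$\sigma(Q)=\sum_{t,k}\ \max_{Q'}\ \Big|Q'[T=t,K_A=k]-2^{-\ell}Q'[T=t]\Big|.\tag{1}$$
Here $t$ ranges over nonaborting transcripts and $Q'$ over sub-boxes of $Q$. The total error is $\Delta(Q)=\sigma(Q)+\kappa(Q)$, where $\kappa(Q)=Q[K_A\ne K_B]$.

The sub-box in (1) may depend on both the transcript and the key. By the triangle inequality, the composable error of [6], maximized over Eve's extensions, lies between $\Delta/2$ and $2\Delta$.

**Definition 3.** Let $P$ be a box for one pair. Consider sequences of protocols on $n$ pairs whose abort probability on $P^{\otimes n}$ tends to zero. The supremum of $\liminf \ell/n$ is denoted by

- $C_{\rm iid}(P)$, if we require $\Delta(P^{\otimes n})\to0$;
- $C_{\rm gen}(P)$, if we require $\sup_Q\Delta(Q)\to0$, where $Q$ ranges over all boxes.

In both cases Eve may measure jointly across all pairs. Clearly $C_{\rm gen}\le C_{\rm iid}$.

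## III. Main Results

### A. Reduction to I.I.D. Devices

Bounding Eve's advantage by tensor products of linear representations is an idea from [4], [5]. We first note that every functional has a representation that is tight up to a factor of two.

**Lemma 1.** *Let $F$ be a linear functional on $\mathcal L_b$, and let $Q\in\mathcal L_b$ be a box. Then $F$ has a representation $g$ with*
$$\langle|g|,Q\rangle\le2\max_{Q'}|F(Q')|,$$
*where $Q'$ ranges over the sub-boxes of $Q$.*

*Proof:* By linear programming duality,
$$\min\{\langle|g|,Q\rangle: g\text{ represents }F\}=\max\{F(W):W\in\mathcal L_b,\ |W|\le Q\}.$$
Every such $W$ is the difference of the sub-boxes $(Q+W)/2$ and $(Q-W)/2$. ∎

The next lemma turns a small error at the single box $P^{\otimes b}$ into a bound of product form that holds at every box. It uses linear codes as resilient functions, as in [10], [11].

**Lemma 2.** *Let $0<\theta<1/3$ and $z=8^{1/\theta}$. Suppose that a protocol on $b$ pairs never aborts, has key length $\ell>2/(1-3\theta)$, and satisfies $\Delta(P^{\otimes b})\le1/(4z)$. Then there is a function $\varphi:\Omega^b\to[1,\infty)$ with $\langle\varphi,P^{\otimes b}\rangle\le3/2$ for which the following holds.*

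*For all large $m$, some nonaborting protocol on $mb$ pairs has key length at least $m\big((1-3\theta)\ell-2\big)-9\ell$ and satisfies*
$$\Delta(Q)\le3\cdot8^{-m}\langle\varphi^{\otimes m},Q\rangle\tag{2}$$
*for every nonnegative $Q\in\mathcal L_{mb}$.*

The proof is in Appendix A.

**Theorem 3.** *Every box $P$ satisfies*
$$C_{\rm gen}(P)=C_{\rm iid}(P).$$
*Moreover, at every rate below this value, both $\sup_Q\Delta(Q)$ and the abort probability on $P^{\otimes n}$ can be made $2^{-\Omega(n)}$.*

The proof is in Appendix B.

*Remark 1:* The new protocol makes the same measurements as the given one, apart from a publicly drawn test sample. Only the classical processing changes.

*Remark 2:* Random subsets of a large system are known to look like mixtures of i.i.d. boxes [12]. Closeness in total variation is not enough for secrecy, however, as Theorem 6 will show. What makes the proof work is that the bound (2) grows exponentially only in the size of a group, whereas the probability of a misleading test decays exponentially in the size of the test sample.

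### B. Achievability Bounds

Consider a procedure on one pair that produces a bit $A$ and an auxiliary variable $E$ with finitely many values. Let $p_e=P[E=e]$. Choose a representation $g_e$ of the functional
$$\chi_e(Q)=Q[A=0,E=e]-Q[A=1,E=e],$$
and put $c_e=\langle|g_e|,P\rangle$. The following lemma combines the parity bound of [5] with a truncation to typical sequences, in the spirit of smooth entropies [13].

**Lemma 4.** *Apply the procedure to $n$ pairs. Publish $E^n$ and a uniformly random binary $r\times n$ matrix $H$, and take $HA^n$ as the key. If*
$$\limsup_{n\to\infty}\frac rn<1-\sum_{e:\,p_e>0}p_e\log\Big(1+\frac{c_e}{p_e}\Big),\tag{3}$$
*then $\sigma(P^{\otimes n})\to0$.*

The proof is in Appendix C. We apply the lemma to two protocols.

*1) The CHSH protocol [2]:* All inputs and outputs are bits. Let $P_\epsilon$ have uniform marginals and satisfy $x\oplus y=uv$ with probability $1-\epsilon$ for each input pair. The inputs are uniform, and Alice announces $u$. The raw bits are $x$ for Alice and $y\oplus uv$ for Bob.

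*2) The chained protocol [3], [6]:* Alice has inputs $0,\dots,M-1$ and Bob has inputs $0,\dots,M$. Write their outputs as signs $A_u$ and $B_v$, and set
$$(Z_0,\dots,Z_{2M})=(A_0,B_0,A_1,B_1,\dots,A_{M-1},B_{M-1},-A_0).$$
Link $j$ *fails* if $Z_j\ne Z_{j+1}$ when these two are measured. The raw bits come from the inputs $(0,M)$. For $M=2$, the links are the CHSH conditions up to relabelling.

**Theorem 5.** *For the CHSH protocol,*
$$C_{\rm gen}(P_\epsilon)\ge1-\log(1+2\epsilon)-h(\epsilon).\tag{4}$$
*For the chained protocol, suppose that under $P$ each link fails with probability $\epsilon<1/(2M)$ and the raw bits differ with probability $\lambda$. Then*
$$C_{\rm gen}(P)\ge(1-\epsilon)\log\frac{2(1-\epsilon)}{1+(2M-2)\epsilon}-h(\lambda).\tag{5}$$

The proof is in Appendix D.

*Remark 3:* The guessing-probability method gives $1-\log(1+2M\epsilon)-h(\lambda)$ for i.i.d. devices. By Jensen's inequality applied to (3), the rate (5) is strictly larger whenever $\epsilon>0$.

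### C. An Attack on One-Step Hashing

For $0<\epsilon<1/4$ and $\epsilon\le q\le1/4$, define
$$G(\epsilon,q)=\sup_{0<\alpha<4\epsilon}\Big\{h(\alpha)+\alpha\log(4q)-(1-\alpha)D(\epsilon_\alpha\|q)\Big\},\tag{6}$$
where $\epsilon_\alpha=(\epsilon-\alpha/4)/(1-\alpha)$.

**Theorem 6.** *Let $1-G(\epsilon,q)<R<1$. There are constants $c,\gamma>0$ with the following property. For $n_0\le\gamma n$ and $2^{-\gamma n}\le\delta\le1/2$, let*
$$Q=(1-\delta)P_\epsilon^{\otimes(n_0+n)}+\delta P_q^{\otimes(n_0+n)}.$$
*Let $X^n$ be Alice's outputs at input $0$ on the last $n$ pairs, and let $H$ be a uniformly random binary $\lceil Rn\rceil\times n$ matrix.*

*With probability $1-o(1)$ over $H$, Eve has a measurement that, with probability at least $c$, returns a vector $w\ne0$ together with the correct value of $w\cdot HX^n$. Given any such outcome, the first $n_0$ pairs behave exactly as $P_\epsilon^{\otimes n_0}$.*

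The proof is in Appendix E. In particular, a test on the first $n_0$ pairs does not expose the attack.

Individual attacks allow hashing at any rate below $1-4\epsilon$ [3]. A joint attack on two pairs can do better than an individual one [5]. Taking $q=\epsilon$ shows that this advantage also affects the rate.

**Corollary 7.** *For every $0<\epsilon<1/4$, random linear hashing is insecure on $P_\epsilon^{\otimes n}$ at some rate strictly below $1-4\epsilon$.*

*Proof:* Put $\alpha=2\epsilon$ in (6), and let $\eta=3\epsilon/(2-5\epsilon)\in(0,1)$. Since $\log(1+\eta)>\eta$,
$$G(\epsilon,\epsilon)\ge\tfrac52\epsilon+\big(1-\tfrac52\epsilon\big)\log(1+\eta)>\tfrac52\epsilon+\tfrac32\epsilon=4\epsilon.\qquad∎$$

### D. Numerical Results and Discussion

Singlets mixed with a fraction $\xi$ of white noise give
$$\epsilon=(1-\xi)\sin^2\frac{\pi}{4M}+\frac\xi2,\qquad\lambda=\frac\xi2$$
in the chained protocol [6]. The CHSH protocol has the same $\epsilon$ as $M=2$. The table evaluates Theorem 5, with values rounded down.

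| Protocol | Rate in [6], $\xi=0$ | New rate, $\xi=0$ | New tolerated noise |
|---|---|---|---|
| CHSH [2] | left open | 0.028 | 1.5% |
| Chained, $M=2$ | 0 | 0.342 | 7.9% |
| Chained, $M=3$ | 0 | 0.520 | 9.6% |

As $M\to\infty$, the noiseless rate (5) tends to one bit per singlet. The best values in [6], over all $M$, are a rate of $0.004$ and a noise tolerance of $2.7\%$.

Now take $M=2$ and $\xi=0$. For i.i.d. devices, the earlier bounds on the hashing rate were $0.335$ from [5] and $0.414$ from individual attacks. Lemma 4 and Theorem 6, with $q=\epsilon$ and $\alpha=0.35$, place the threshold of random linear hashing between $0.342$ and $0.350$.

For untrusted devices, take $q=1/4$ and $\alpha=0.45$. A single random linear hash then fails at every rate above $0.106$, although the source differs from the honest one only with exponentially small probability. Hashing in groups recovers the rate $0.342$.

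We have not determined the value of the common capacity in Theorem 3. In particular, Theorem 6 concerns random linear hashing, and other hash functions might come closer to $1-4\epsilon$. All our results assume that the $2n$ devices are mutually isolated, as do those of [5], [6].

## Appendix

### A. Proof of Lemma 2

Identify the keys of the given protocol with elements of the field $\mathbb F$ of order $2^\ell$. Define functionals on $\mathcal L_b$ by
$$G_{t,k}(Q)=Q[T=t,K_A=k],\qquad I_t(Q)=2^{-\ell}Q[T=t],\qquad F_{t,k}=G_{t,k}-I_t.$$
Represent each $F_{t,k}$ by a function $g_{t,k}$ from Lemma 1, applied at $P^{\otimes b}$. Let $\psi_1=\sum_{t,k}|g_{t,k}|$, and let $\psi_2\ge0$ represent $\kappa$. Put $\psi=\psi_1+\psi_2$ and $\varphi=1+z\psi$. Then $\langle\psi,P^{\otimes b}\rangle\le2\Delta(P^{\otimes b})$, so $\langle\varphi,P^{\otimes b}\rangle\le3/2$.

*The outer code.* Set
$$d=\lceil\theta m\rceil,\qquad r_1=2d+\lceil m/\ell\rceil+2,\qquad r=m-d-\lceil m/\ell\rceil-2.$$
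For large $m$ we have $r>r_1$. Draw $H\in\mathbb F^{r\times m}$ uniformly. Let $H_1$ consist of its first $r_1$ rows and $H_2$ of the rest.

The expected number of nonzero vectors of weight at most $2d$ in $\ker H_1$ is at most $2^m|\mathbb F|^{2d-r_1}\le1/4$. The expected number of $w\ne0$ for which $wH$ has weight at most $d$ is at most $2^m|\mathbb F|^{r+d-m}\le1/4$. We can therefore fix $H$ so that both numbers are zero. Then:

1. $H_1\mathbf k$ determines $\mathbf k$ from any vector within Hamming distance $d$ of it.
2. $H$ keeps full row rank when any $d$ or fewer columns are deleted.

Alice and Bob run the given protocol on $m$ blocks. Alice obtains $\mathbf k\in\mathbb F^m$, publishes $H_1\mathbf k$, and outputs $H_2\mathbf k$. Bob decodes $\mathbf k$ and does the same. The key length $(r-r_1)\ell$ is at least the value claimed.

*Correctness.* The final keys can differ only if the keys differ in more than $d$ blocks. With $B$ ranging over subsets of $\{1,\dots,m\}$, the union bound gives
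$$\kappa(Q)\le\sum_{|B|>d}\Big\langle\prod_{j\in B}\psi_2(\omega_j),Q\Big\rangle,\tag{7}$$
where $\omega_j\in\Omega^b$ denotes block $j$.

*Secrecy.* Fix the block transcripts $\mathbf t$ and a value $\mathbf s$ of $H\mathbf k$. Expanding $G=I+F$ in every block shows that the functional of this event is $\sum_BW^B_{\mathbf t,\mathbf s}$, where
$$W^B_{\mathbf t,\mathbf s}=\sum_{\mathbf k:\,H\mathbf k=\mathbf s}\ \bigotimes_{j\notin B}I_{t_j}\otimes\bigotimes_{j\in B}F_{t_j,k_j}.$$
Suppose $|B|\le d$. By property 2, each choice of $(k_j)_{j\in B}$ has the same number of completions, whatever $\mathbf s$ is. Hence $W^B_{\mathbf t,\mathbf s}$ does not depend on $\mathbf s$, and it cancels in (1).

For the remaining $B$, use the representations $g_{t,k}$ and nonnegative representations of $I_t$. Since $\sum_{t,k}I_t$ is the total mass and $0\le Q'\le Q$,
$$\sum_{\mathbf t,\mathbf s}\max_{Q'}|W^B_{\mathbf t,\mathbf s}(Q')|\le\Big\langle\prod_{j\in B}\psi_1(\omega_j),Q\Big\rangle.\tag{8}$$
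The second term in (1) is an average of the first over key values, so it contributes at most (8) again. Combining this with (7),
$$\Delta(Q)\le3\sum_{|B|>d}\Big\langle\prod_{j\in B}\psi(\omega_j),Q\Big\rangle\le3z^{-d}\langle\varphi^{\otimes m},Q\rangle.$$
Since $z^{-d}\le8^{-m}$, this proves (2). ∎

### B. Proof of Theorem 3

Fix $0<R<C_{\rm iid}(P)$. In an i.i.d. protocol, replacing an abort by the all-zero key increases $\Delta$ by at most twice the abort probability. We can therefore choose $\theta$ small, and then a protocol with $b$ large, so that Lemma 2 applies and
$$R_1:=\big((1-3\theta)\ell-2\big)/b>R.$$
Let $\varphi$ be given by the lemma, and let $\bar P$ be the law on $\Omega$ of $P$ with uniform inputs. Choose three positive constants, in this order:

- $\gamma$, such that $(1-2\gamma)R_1>R$;
- $\tau$, such that $\mathbb E_{f^{\otimes b}}\varphi\le2$ for every distribution $f$ on $\Omega$ with $\|f-\bar P\|_\infty\le2\tau$;
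- $\beta$, such that $\beta b\le\gamma$, $(1-\beta b)^b\ge2/3$ and $\beta\ln\|\varphi\|_\infty\le\tau^2\gamma$.

Such a $\tau$ exists by continuity, because $\mathbb E_{\bar P^{\otimes b}}\varphi\le3/2$. Put $n_0=\lceil\gamma n\rceil$ and $m=\lfloor\beta n\rfloor$.

*The protocol.*

1. Alice and Bob publicly draw a uniformly random ordering of the $n$ pairs.
2. They give uniform inputs to the first $n_0$ pairs and announce all inputs and outputs. They abort unless the empirical distribution is within $\tau$ of $\bar P$ in the maximum norm.
3. They cut the remaining pairs into $L=\lfloor(n-n_0)/(mb)\rfloor$ groups of size $mb$. They run the protocol of Lemma 2 on each group and concatenate the keys.

The number $L$ is bounded as $n\to\infty$. The key length is at least $(1-2\gamma)R_1n-O(1)$, which exceeds $Rn$ for large $n$. By Hoeffding's inequality [14], the abort probability on $P^{\otimes n}$ is $2^{-\Omega(n)}$.

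*Reduction to one group.* Fix any box $Q$ and an ordering. For given transcripts and keys, let $G_j$ and $I_j$ be the functionals of Appendix A for the protocol run on group $j$. We have
$$\bigotimes_jG_j-\bigotimes_jI_j=\sum_jI_1\otimes\dots\otimes I_{j-1}\otimes(G_j-I_j)\otimes G_{j+1}\otimes\dots\otimes G_L.$$
In the $j$th term, fix an accepting test transcript and the transcripts and keys of all other groups. Call this data $o$. Apply the corresponding functionals to $Q$, and sum out the unused pairs. This leaves a nonnegative $Q_{j,o}\in\mathcal L_{mb}$.

These functionals have nonnegative representations, so the same operation maps sub-boxes of $Q$ to sub-boxes of $Q_{j,o}$. Moreover, $\sum_oQ_{j,o}$ is the marginal of $Q$ on group $j$, restricted to acceptance of the test. The triangle inequality, the union bound and (2) therefore bound the error for this ordering by
$$\sum_{j,o}\Delta(Q_{j,o})\le3\cdot8^{-m}\sum_j\Big\langle\varphi^{\otimes m},\sum_oQ_{j,o}\Big\rangle.$$
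The ordering is part of the transcript, so $\Delta(Q)$ is the average of these errors. Thus
$$\Delta(Q)\le3\cdot8^{-m}\sum_{j=1}^L\mathbb E\big[\mathbf 1\{\text{accept}\}\,\varphi^{\otimes m}(\text{group }j)\big].\tag{9}$$
By no-signalling, we may evaluate this expectation in the experiment where all $n$ pairs receive uniform inputs. That experiment produces a sequence $\omega^n\in\Omega^n$ that is independent of the ordering.

*Sampling.* Condition on $\omega^n$, and let $f$ be its empirical distribution.

Suppose first that $\|f-\bar P\|_\infty>2\tau$. Acceptance then requires one fixed frequency in the test sample to deviate from $f$ by more than $\tau$. By Hoeffding's inequality for sampling without replacement [14], the conditional expectation in (9) is at most
$$2e^{-2\tau^2n_0}\|\varphi\|_\infty^m\le2e^{-\tau^2\gamma n}.$$

Suppose instead that $\|f-\bar P\|_\infty\le2\tau$, and drop the indicator. A group is a sample of size $mb$ drawn without replacement. This is a sample with replacement, conditioned on having no repeated index. That event has probability at least $(1-\beta b)^{mb}\ge(2/3)^m$. The conditional expectation is therefore at most
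$$(3/2)^m\big(\mathbb E_{f^{\otimes b}}\varphi\big)^m\le3^m.$$

Substituting both bounds into (9) gives
$$\Delta(Q)\le L\big(3(3/8)^m+6e^{-\tau^2\gamma n}\big)=2^{-\Omega(n)},$$
uniformly in $Q$. ∎

### C. Proof of Lemma 4

Let $J$ denote the sum in (3), and choose $\eta>0$ with $r\le n(1-J-2\eta)$ for large $n$. Let $\mathcal T$ be the set of sequences $e^n$ of positive probability such that
$$\sum_i\log(1+c_{e_i}/p_{e_i})\le n(J+\eta).$$
The sequences outside $\mathcal T$ contribute at most $2\Pr[E^n\notin\mathcal T]$ to (1). This tends to zero by the law of large numbers.

For $S\subseteq\{1,\dots,n\}$, let $\chi_{S,e^n}(Q')$ be the integral of $(-1)^{\sum_{i\in S}A_i}\mathbf 1\{E^n=e^n\}$ under $Q'$. This functional has a product representation, with factors $g_{e_i}$ on $S$ and nonnegative factors elsewhere. Hence every sub-box $Q'$ of $P^{\otimes n}$ satisfies
$$|\chi_{S,e^n}(Q')|\le\prod_{i\in S}c_{e_i}\prod_{i\notin S}p_{e_i}.\tag{10}$$
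Let $S_w$ be the support of $wH$. Fourier inversion gives
$$Q'[E^n=e^n,HA^n=k]-2^{-r}Q'[E^n=e^n]=2^{-r}\sum_{w\ne0}(-1)^{w\cdot k}\chi_{S_w,e^n}(Q').$$
For $w\ne0$, the set $S_w$ is uniformly distributed. Apply (10), sum over $k$, and average over $H$. The sequences in $\mathcal T$ then contribute at most
$$2^{r-n}\sum_{e^n\in\mathcal T}\prod_i(p_{e_i}+c_{e_i})\le2^{r-n+n(J+\eta)}\le2^{-\eta n}.\qquad∎$$

### D. Proof of Theorem 5

By Theorem 3, it suffices to treat i.i.d. devices. One party hashes the raw string as in Lemma 4 and publishes the first $n(h(\lambda)+\eta)$ bits of the result, where $\eta>0$ is arbitrary and $\lambda=\epsilon$ for the CHSH protocol. The other party recovers the raw string with vanishing error, by the Slepian–Wolf theorem for random linear maps. The remaining hashed bits form the key.

By the triangle inequality, publishing these bits at most doubles $\sigma$. It remains to evaluate (3).

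*The CHSH protocol.* Bob hashes $A=y\oplus uv$, and $E=u$ is public. Write the outputs as signs $A_u$ and $B_v$. Let $N_{uv}$ indicate that $x\oplus y\ne uv$ at inputs $(u,v)$. Then
$$B_v-(-1)^{uv}A_u=2B_vN_{uv}.$$
Take expectations with Alice's other input $\bar u=1-u$. By no-signalling, the terms in $A_{\bar u}$ cancel, and
$$\chi_u=\tfrac14\big(\mathbb EB_0+(-1)^u\,\mathbb EB_1\big)=\tfrac12\big(\mathbb E[B_0N_{\bar u0}]+(-1)^u\,\mathbb E[B_1N_{\bar u1}]\big).$$
This representation has $c_u=\epsilon$, while $p_u=1/2$. The right-hand side of (3) is thus $1-\log(1+2\epsilon)$, which proves (4).

*The chained protocol.* Alice hashes her output at input $0$. For the analysis, let Bob use input $0$, and let $E$ indicate that link $0$ fails.

In the real protocol Bob uses input $M$, and $E$ is never produced. This causes no loss. The transcript and Alice's key involve only her marginal, which does not depend on Bob's inputs, and removing $E^n$ from the transcript can only decrease (1).

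We have $Z_j-Z_{j+1}=2Z_j\mathbf 1\{j\text{ fails}\}$ and $Z_{2M}=-Z_0$. As in [15], no-signalling lets us telescope the expectations:
$$\mathbb EZ_0=\sum_{j=0}^{2M-1}\mathbb E\big[Z_j\mathbf 1\{j\text{ fails}\}\big].$$
The left-hand side is $\chi_0+\chi_1$, and the term $j=0$ is $\chi_1$. The other terms therefore represent $\chi_0$. This gives
$$p_1=c_1=\epsilon,\qquad p_0=1-\epsilon,\qquad c_0=(2M-1)\epsilon.$$
Substitution in (3) proves (5). ∎

### E. Proof of Theorem 6

Choose $\alpha$ so that the expression $G_\alpha$ in braces in (6) exceeds $1-R$. Put $\gamma=(R-1+G_\alpha)/4$ and $r=\lceil Rn\rceil$.

For $E\subseteq\{1,\dots,n\}$, let $\Pi_E$ be the product box with factor $P_1$ on $E$ and $P_0$ elsewhere. Then
$$P_p^{\otimes n}=\sum_E\pi_p(E)\,\Pi_E,\qquad\pi_p(E)=p^{|E|}(1-p)^{n-|E|}.$$
Since $P_q\ge\frac34P_\epsilon$ and $\delta(3/4)^{n_0}\ge2^{-2\gamma n}$,
$$Q\ge P_\epsilon^{\otimes n_0}\otimes\sum_E\Big(\tfrac12\pi_\epsilon(E)+2^{-2\gamma n}\pi_q(E)\Big)\Pi_E.\tag{11}$$
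The box $P_{1/4}$ is the average of the eight deterministic boxes that satisfy three of the four CHSH conditions. Eve will place it on the support of a word in the row space of $H$.

*The candidate boxes.* Draw disjoint sets $(S,J)$ coordinate by coordinate. Each coordinate joins $S$ with probability $\alpha$, and otherwise joins $J$ with probability $\epsilon_\alpha$. Let $B_{S,J}$ be the product box with $P_{1/4}$ on $S$, $P_1$ on $J$, and $P_0$ elsewhere. Then $B_{S,J}=\sum_E\nu(E|S,J)\Pi_E$, where
$$\nu(E|S,J)=(1/4)^{|E\cap S|}(3/4)^{|S\setminus E|}\,\mathbf 1\{E\setminus S=J\}.$$
The average of $\nu(E|S,J)$ over $(S,J)$ is $\pi_\epsilon(E)$.

Call $(S,J)$ *typical* if $|S|$ and $|J|$ are within $n^{2/3}$ of their means. With $S_w$ the support of $wH$, define
$$f(S,E)=2^{n-r}\sum_{J:\,(S,J)\text{ typical}}\Pr(S,J)\,\nu(E|S,J),\qquad\Lambda(E)=\sum_{w\ne0}f(S_w,E).$$
For uniformly distributed $S$,
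$$2^r\,\mathbb Ef(S,E)\le\pi_\epsilon(E).\tag{12}$$

We also need a pointwise bound on $f$. Only $J=E\setminus S$ contributes to $f(S,E)$. For typical $(S,J)$,
$$\Pr(S,J)=2^{-nh(\alpha)+n(1-\alpha)D(\epsilon_\alpha\|q)+o(n)}\,q^{|J|}(1-q)^{n-|S|-|J|}.$$
Because $q\le1/4$,
$$(1/4)^{|E\cap S|}(3/4)^{|S\setminus E|}\le(4q)^{-|S|}q^{|E\cap S|}(1-q)^{|S\setminus E|}.$$
Multiplying these bounds shows that, for large $n$ and all $S,E$,
$$f(S,E)\le2^{n(1-R-G_\alpha)+o(n)}\pi_q(E)\le2^{-3\gamma n}\pi_q(E).\tag{13}$$

*A uniform bound on $\Lambda$.* Let $s=\lfloor\gamma n\rfloor$, and expand $\Lambda(E)^s$ as a sum over tuples $(w_1,\dots,w_s)$. Call $w_j$ *new* if it lies outside the span of its predecessors. The sets $S_{w_j}$ for new $w_j$ are independent and uniform. There are at most $2^r$ choices for a new vector and at most $2^s$ for any other.

Use (12) for the new vectors and (13) for the others. The binomial theorem gives
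$$\mathbb E\,\Lambda(E)^s\le\big(\pi_\epsilon(E)+2^{-2\gamma n}\pi_q(E)\big)^s.$$
Put $a=2^{2/\gamma}$. By Markov's inequality and a union bound over $E$, with probability at least $1-2^na^{-s}=1-o(1)$,
$$\Lambda(E)\le a\big(\pi_\epsilon(E)+2^{-2\gamma n}\pi_q(E)\big)\quad\text{for all }E.\tag{14}$$

*Total weight.* The sum $\sum_E\Lambda(E)$ consists of pairwise independent terms, one for each $w\ne0$. By (13), each is at most $2^{-3\gamma n}$. The mean of the sum is $(1-2^{-r})\Pr[\text{typical}]$, which tends to one. By Chebyshev's inequality, the sum exceeds $1/2$ with probability $1-o(1)$.

*The measurement.* On these two events, (11) and (14) show that
$$P_\epsilon^{\otimes n_0}\otimes\frac1{2a}\sum_{w\ne0}\ \sum_{J:\,(S_w,J)\text{ typical}}2^{n-r}\Pr(S_w,J)\,B_{S_w,J}$$
is a sub-box of $Q$ with mass at least $c=1/(4a)$. Split it according to $w$ and the deterministic boxes used on $S_w$. Together with the remainder of $Q$, these pieces form a measurement for Eve. Each piece fixes Alice's outputs on $S_w$, and hence fixes $w\cdot HX^n$. ∎

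The proof also covers Bob's extra input in the chained protocol with $M=2$ and $\lambda=0$. In $P_0$ and $P_1$, let that input return $x$ when $u=0$ and an independent uniform bit when $u=1$. In each deterministic box, let it return Alice's value at $u=0$. Her two values agree in exactly four of the eight deterministic boxes, so the decomposition of $P_{1/4}$ remains valid.
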